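\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\CC}{\mathscr C}
\newcommand{\FF}{\mathscr F}
\newcommand{\D}{\mathrm D}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\begin{document}

\title[The closure of gradient flows]{The closure of gradient flows under
variational convergence of the energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
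We determine the limits of Euclidean gradient flows in $\R^n$, $n\ge3$, when the
energies converge and nothing is assumed on their slopes. The energies have the form
$\cE+W_h$, where the smooth oscillating part $W_h$ tends to zero and does not depend
on $\cE$.

A continuous causal law relating force and motion is the limit of such flows, for
every $\cE$ and almost every initial datum, if and only if it satisfies the
dissipation inequality. The inequality is meant in integrated form when $W_h$
vanishes variationally, and pointwise when $W_h$ vanishes uniformly. This
characterization fails for $n\le2$. For a fixed periodic profile we show that the same
inequality describes the closure of the set of effective velocities.

In particular, BV solutions of rate-independent systems with an arbitrary friction
potential, kinetic relations with no dissipation potential, and Newton's equation are
all limits of gradient flows.
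\end{abstract}
\maketitle

\section{Introduction}

Convergence theorems for families of gradient flows make two demands: the energies
have to converge, and their slopes have to satisfy a lower semicontinuity inequality.
In this paper we drop the second demand and determine which evolutions can then be
obtained in the limit.

\subsection*{A model problem: wiggly energies and friction.}
Consider in the Euclidean space $\R^n$ the gradient flows
\begin{equation}\label{eq:flow}
  \dot u_h=-\D\cE(t,u_h)-\D W_h(u_h),\qquad u_h(0)=\bar u ,
\end{equation}
of the energies $\cE_h=\cE+W_h$. The macroscopic energy $\cE$ contains the loading.
The smooth \emph{landscape} $W_h$ describes the microstructure of the medium: it tends
to zero as $h\to\infty$, and it does not depend on $\cE$.

The stability theory of \cite{SS04,Ser11}, extended in \cite{MRS12a} to metric spaces
and to rate-independent limits, requires
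\begin{equation}\label{eq:slope}
  \liminf_{h\to\infty}|\D\cE_h(t,x_h)|\ge|\D\cE(t,x)|\qquad\text{whenever }x_h\to x .
\end{equation}
Under \eqref{eq:slope} the limit of \eqref{eq:flow} is the gradient flow of $\cE$.
Without it the limit can be different. For $n=1$ and $W_h(u)=h^{-1}\sin(hu)$ one finds
\cite{ACJ96}
\[
  \dot u=V(-\D\cE(t,u)),\qquad V(\xi)=\operatorname{sign}(\xi)\sqrt{(\xi^2-1)_+}\,.
\]
The function $V$ is monotone, so this is again a gradient flow, with a new dissipation
potential. Under slow loading it becomes dry friction \cite{Mie12}. One would like to
know how much of this picture persists in several dimensions. Does the limit always
have a dissipation potential? Which friction laws can be produced by viscous motion in
a rough landscape?

\subsection*{What survives in the limit.}
Write $f_h=-\D\cE(\cdot,u_h)$ for the macroscopic force. Testing \eqref{eq:flow} with
$\dot u_h$ gives
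\begin{equation}\label{eq:identity}
  \int_s^t\big(\la f_h,\dot u_h\ra-|\dot u_h|^2\big)\,\d t'=W_h(u_h(t))-W_h(u_h(s)).
\end{equation}
If $W_h$ $\Gamma$-converges to zero and $W_h(\bar u)\to0$, every limit $(u,f)$
therefore satisfies
\begin{equation}\label{eq:passive-intro}
  \int_0^t\big(\la f,\dot u\ra-|\dot u|^2\big)\,\d t'\ge0\qquad\text{for every }t .
\end{equation}
If $W_h\to0$ uniformly, the integrand itself is nonnegative.

Our main result, Theorem~\ref{thm:closure}, says that for $n\ge3$ \emph{there is no
other restriction}. Prescribe any continuous causal law assigning a motion to each
force history, subject only to \eqref{eq:passive-intro} or to its pointwise form. Then
there is one sequence of smooth periodic landscapes for which \eqref{eq:flow} obeys
this law in the limit, for every $\cE$ and almost every $\bar u$. The law may be
nonlinear and nonmonotone, and it may have memory. For instance, the limit can be
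\[
  m\ddot u+\dot u+\D\cE(t,u)=0,\qquad \dot u(0)=0 .
\]
If the viscosity is also sent to zero, one reaches the BV solutions of any
rate-independent system with a convex friction potential (Corollary~\ref{cor:BV}).

Theorem~\ref{thm:cell} treats the classical scaling $\eps W(u/\eps)$, with a fixed
periodic profile $W$ and a constant force $\xi$. The effective velocities obtained in
this way are dense in the set of all continuous maps with
$|V(\xi)|^2\le\la\xi,V(\xi)\ra$.

The landscapes are designed for the purpose, and their slopes are not uniformly
bounded; we make no claim about typical ones. Both the restriction $n\ge3$ in
Theorem~\ref{thm:closure} and an exceptional set of initial data are needed, in the
sense explained at the end of the paper. We do not know which laws without memory can
be obtained in the plane.

\subsection*{Particular cases and earlier work.}
\begin{enumerate}[(i)]
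\item For uniformly $\lambda$-convex energies, \eqref{eq:slope} follows from
$\Gamma$-convergence; see \cite{AGS08} for the metric theory and \cite{EVI26} for
recent results on evolution variational inequalities. The nonconvex theory based on
\eqref{eq:slope} is developed in \cite{SS04,Ser11,MRS12a}.
\item Wiggly energies were used in \cite{ACJ96} to model the kinetics of twinning. In
one dimension, the effective dissipation potential is identified by variational
methods in \cite{DFM19}. The requirement that one limit structure should serve for all
macroscopic perturbations of the energy is the tilting principle of \cite{MMP21}. In
the plane, Menon \cite{Men02} derived a differential inclusion for the limit and showed
that it can depend very irregularly on the force. We are not aware of an earlier
characterization of the possible limits in dimension greater than one.
\item Rate-independent friction was derived from scalar wiggly energies in
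\cite{Mie12}, and from chains of bistable springs in \cite{MT12}.
\item Results of a similar type exist for other problems. Camar-Eddine and Seppecher
\cite{CS02} determined the closure of the diffusion functionals in three dimensions by
means of thin fibres that avoid each other. Tao \cite{Tao17} embedded large classes of
flows in Hamiltonian potential wells. Flei\ss ner and Savar\'e \cite{FS20} selected a
prescribed gradient curve by small perturbations of the energy, which depend on that
curve. Our notion of passivity comes from systems theory \cite{Wil72}. Two ingredients
of the proof are also borrowed: paths are stored as valleys of a smooth function, as in
lower bounds for local minimization \cite{Vav93}, and the force is recorded by the
one-bit scheme known in signal processing as delta modulation.
\end{enumerate}

\subsection*{Plan of the paper.}
Section~\ref{sec:informal} explains the mechanism informally. Section~\ref{sec:setting}
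fixes the setting and shows that a smooth landscape can imitate the motion along any
finite tree of tracks. Section~\ref{sec:main} contains the two closure theorems,
followed by examples.

\section{Steering a gradient flow}\label{sec:informal}

\subsection*{Valleys.}
Suppose that $W$ has a narrow valley along a curve $\gamma$, parametrized by
arclength, with floor at height $w(s)$. A particle in the valley moves with speed
$\la f,\gamma'\ra-w'$. If the force $f$ is known to be close to a vector $g$, the choice
\[
  w'=\la g,\gamma'\ra-\sigma
\]
makes the speed close to $\sigma$, whatever the shape of $\gamma$.

A valley of length $\sigma\tau$ thus produces, in time $\tau$, any displacement
$\Delta$ with $|\Delta|<\sigma\tau$. Its floor rises by $\la g,\Delta\ra-\sigma^2\tau$,
which can be made almost equal to $\la g,\Delta\ra-|\Delta|^2/\tau$. This is a discrete
version of the integrand in \eqref{eq:passive-intro}. Hence \eqref{eq:passive-intro}
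says that the floor need not sink appreciably below zero. If the integrand is
nonnegative, we can also keep the floor from rising, by making the valley longer.

\subsection*{Forks and memory.}
If the walls of a valley are removed for a short stretch, the force pushes the particle
to one side. Two new valleys can then separate the cases $\la f,e\ra>a$ and
$\la f,e\ra<a$. A sequence of such forks keeps track of the force. For $n\ge3$ the
resulting tree of valleys can be laid out without crossings, so the position of the
particle records the whole force history.

\subsection*{Initial data.}
A smooth fork cannot decide when $\la f,e\ra$ is very close to $a$. We therefore use
many copies of the tree, with slightly different thresholds. Most of the space is
filled with funnels leading to their roots. For any given energy, only a small fraction
of the copies meets an undecided fork.

\section{The setting and preliminary results}\label{sec:setting}

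\subsection{Response laws and landscapes}
Fix $T>0$, and let $\CC=\mathrm C([0,T];\R^n)$ with the uniform norm $\|\cdot\|$.

\begin{definition}[Response laws]
A \emph{response law} is a continuous map $\cS:\CC\to\CC$ with $(\cS f)(0)=0$ which is
\emph{causal}: if $f=g$ on $[0,t]$, then $\cS f=\cS g$ on $[0,t]$. It is \emph{passive}
if, for every $f\in\CC$, the curve $v=\cS f$ belongs to $H^1(0,T;\R^n)$ and
\begin{equation}\label{eq:passive}
  \int_0^t\big(\la f,\dot v\ra-|\dot v|^2\big)\,\d t'\ge0\qquad\text{for every }t\in[0,T].
\end{equation}
It is \emph{dissipative} if, moreover, $\la f,\dot v\ra\ge|\dot v|^2$ a.e.\ in $(0,T)$.
\end{definition}

For a passive law, $\|\dot v\|_{L^2}\le\|f\|_{L^2}$.

A \emph{landscape} of period $\eps$ is an $\eps\Z^n$-periodic function
$W\in\mathrm C^\infty(\R^n)$. Its \emph{cells} are the cubes $\bar z+[0,\eps)^n$ with
$\bar z\in\eps\Z^n$. A \emph{force field} is a Lipschitz map
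$F:[0,\infty)\times\R^n\to\R^n$. The main example is $F=-\D\cE$, extended constantly
for $t>T$. For $R\ge1$ we denote by $\FF_R$ the set of force fields that are bounded by
$R$ and $R$-Lipschitz. We study the Cauchy problem
\begin{equation}\label{eq:ode}
  \dot u=F(t,u)-\D W(u),\qquad u(0)=\bar u ,
\end{equation}
whose unique solution satisfies \eqref{eq:identity} with the force $F(\cdot,u)$.

\begin{definition}[Realization of a law]
A sequence of landscapes $(W_h)$ \emph{realizes} $\cS$ if, for every force field $F$
and almost every $\bar u\in\R^n$, the solutions $u_h$ of \eqref{eq:ode} with $W=W_h$
satisfy
\[
  \big\|u_h-\bar u-\cS\big(F(\cdot,u_h)\big)\big\|\to0 .
\]
The sequence \emph{vanishes variationally} if $\liminf_h\inf_{\R^n}W_h\ge0$ and
$W_h\to0$ almost everywhere.
\end{definition}

If $(W_h)$ vanishes variationally, then it $\Gamma$-converges to zero and almost every
initial datum is well prepared. Suppose that $W(\bar u)\le1$, $W\ge-1$ and
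$|F(t,u)|\le L(1+|u|)$ for $t\le T$. Then \eqref{eq:identity} gives
$\int_0^t|\dot u|^2\le\int_0^t|F(\cdot,u)|^2+4$, and Gronwall's lemma yields
\begin{equation}\label{eq:apriori}
  \|u\|_{H^1(0,T)}\le C(L,T,|\bar u|).
\end{equation}

\subsection{Track systems}
From now on $R\ge1$ and $\lambda\in(0,1]$.

\begin{definition}[Track systems]
A \emph{track system} is a finite rooted tree, in which every vertex $p$ other than a
leaf has two outgoing edges $p^+$ and $p^-$, together with
\begin{enumerate}[(T1)]
\item a position $x_p\in\R^n$ for every vertex, equal to $0$ at the root;
\item a coordinate vector $e_p$ and a threshold $a_p\in[-R,R]$ for every vertex other
than a leaf;
\item for every edge, a \emph{label} $g\in\R^n$, a \emph{speed} $\sigma>0$, and a
polygonal path $\gamma$ of positive length, parametrized by arclength, which joins the
positions of its endpoints.
\end{enumerate}
The paths may intersect themselves and each other. The \emph{height} $w$ is the
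continuous function on the tree which vanishes at the root and satisfies
$w'=\la g,\gamma'\ra-\sigma$ on every edge.
\end{definition}

Let $F\in\FF_R$, $\bar z\in\R^n$, and let $\theta\in[0,\lambda]$ be a \emph{shift}. The
corresponding \emph{run} is the curve $y:[0,t_*]\to\R^n$ defined as follows. It starts
from the root. At a vertex $p$, reached at time $t$, it takes $p^+$ if
$\la F(t,y(t)),e_p\ra>a_p+\theta$, and $p^-$ otherwise. On an edge it is given by
$y=\bar z+\gamma(s)$, where
\begin{equation}\label{eq:run}
  \dot s=\sigma+\Pi\,\la F(t,y)-g,\gamma'(s)\ra
\end{equation}
and $\Pi$ is the truncation to $[-\sigma/2,\sigma/2]$. The run stops when it reaches a
leaf. It is \emph{regular} if $|F(t,y(t))-g|\le\sigma/4$ on every edge that it uses;
the truncation is then inactive.

We will always use the following labels and tests. Put $m=n\lceil2R/\lambda\rceil$ and
number the generations of a complete binary tree starting from $-m$. An edge has the
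generation of its initial vertex. Set $g_{-m-1}=0$. At a vertex $p$ of generation $k$,
reached with label $g_{k-1}$, let $i\equiv k\pmod n$ and
\begin{equation}\label{eq:labels}
  e_p=e_i,\qquad a_p=\la g_{k-1},e_i\ra,\qquad
  g_k=\pi(g_{k-1}\pm\lambda e_i)\ \text{ on }p^\pm,
\end{equation}
where $\pi$ is the projection onto $[-R,R]^n$.

\begin{lemma}[The labels follow the force]\label{lem:track}
Assume \eqref{eq:labels}. If, along a run, the force $F(t,y(t))$ changes by at most
$\lambda/2$ during any $n$ consecutive edges, then
$|F(t,y(t))-g_k|\le3\sqrt n\,\lambda$ on every edge of generation $k\ge-1$.
\end{lemma}

\begin{proof}
Fix $i$ and let $E$ be the error $|\la F-g,e_i\ra|$ just before a test of the $i$-th
coordinate. If $E>\lambda$, the label moves in the right direction, because
$0\le\theta\le\lambda$. The projection $\pi$ does not increase the error. So the error
after the test is at most $\max(E-\lambda,2\lambda)$, and until the next test of the
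same coordinate it is at most $\max(E-\lambda/2,5\lambda/2)$. Initially $E\le R$, and
each coordinate is tested $\lceil2R/\lambda\rceil$ times in the generations
$-m,\dots,-1$.
\end{proof}

\subsection{From tracks to smooth landscapes}

\begin{proposition}\label{prop:landscape}
Let $n\ge3$, let a track system be given, and let $\delta\in(0,1]$. There is a landscape
$W$ of period $\eps\le\delta$ with the following properties.
\begin{enumerate}[\rm(a)]
\item We have $\min w-\delta\le W\le\max w+\delta$. Moreover, $|W|\le\delta$ outside a
subset of relative measure at most $\delta$ of each cell.
\item Let $F\in\FF_R$ and $\bar z\in\eps\Z^n$ be such that the runs from $\bar z$ are
regular for all shifts. For every $\bar u$ in the cell of $\bar z$, outside a set of
relative measure at most $\delta$, there is a shift whose run $y$ satisfies
\[
  |u(t)-y(t)|\le\delta\qquad\text{for }0\le t\le t_*-\delta,
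\]
where $u$ is the solution of \eqref{eq:ode}.
\item If in {\rm(b)} the field $F$ is constant and $y$ ends at a leaf $p$ with
$w(p)>0$, then also $\limsup_{t\to\infty}|u(t)/t-x_p/t_*|\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an integer $M$ such that $N=M^n$ is at least $4/\delta$ times the number of
vertices, and set
\[
  \theta_j=\frac{j\lambda}N\quad(1\le j\le N),\qquad \eta=\frac\lambda{3N},\qquad
  \beta=\frac\delta{8n},\qquad \Lambda=\frac{100\,nR}\beta .
\]
We use three small lengths $\eps\gg\varrho\gg r$, chosen in this order. The constants in
$O(\cdot)$ depend only on $n,R,\lambda,\delta$ and on the track system. Every object
below is repeated periodically. The cross-section of all valleys will be
\[
  \kappa(z)=\Lambda\sqrt{r^2+|z|^2},\qquad z\in\R^{n-1}.
\]
It is $\Lambda$-Lipschitz, and
\begin{equation}\label{eq:confine}
  \dot z=f-\D\kappa(z),\quad|f|\le R,\quad|z|\ge r
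  \qquad\Longrightarrow\qquad\frac{\d}{\d t}|z|\le-\frac\Lambda2 .
\end{equation}

\step{Step 1: collectors.}
Divide the cell into $N$ cubes of side $b=\eps/M$. Let $Q_j$ be the closed cube
concentric with the $j$-th one, of side $(1-\beta)b$. Use coordinates
$(s,z)\in\R\times\R^{n-1}$ parallel to the axes and centred in $Q_j$. Let $W_0$ be a
landscape with $W_0=O(\eps)$ and
\[
  W_0=-2Rs+\kappa(z)\qquad\text{near each }Q_j .
\]
The \emph{axis} $A_j=\{z=0,\ |s|\le(1-\beta/2)b/2\}$ sticks out of $Q_j$ at both ends.
Different axes are disjoint.

For the flow of $F-\D W_0$ in $Q_j$ we have $R\le\dot s\le3R$. The lateral faces cannot
be crossed outwards, since the inward component of $-\D\kappa$ there is at least
$\Lambda/\sqrt n>R$. By \eqref{eq:confine}, the region $|z|\le r$ is reached while $s$
increases by at most $3R\sqrt n\,b/\Lambda<\beta b$. Let $Q_j'$ consist of the points of
$Q_j$ at distance more than $\beta b$ from the downstream face. These points come within
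distance $r$ of the axis before leaving $Q_j$. The sets $Q_j'$ fill a fraction at least
$(1-2\beta)^n\ge1-\delta/4$ of the cell.

\step{Step 2: an embedded graph.}
For each $j$ take a copy of the track system, and add two corners to each path. Move
the root to the downstream end of $A_j$. Move each leaf of positive height to the
upstream end of a nearest periodic translate of $A_j$. Move all the other vertices and
corners by at most $\eps$. The positions, directions and lengths of the segments change
by $O(\eps)$.

Since $n\ge3$, for a generic choice of the movable points the periodic union $G$ of
these copies and of the axes is embedded: two segments can meet only at a common
endpoint. Fix such a choice. Take $\varrho$ so small that the balls of radius $2\varrho$
around the vertices and corners of $G$ are disjoint and meet $G$ only along radii. We
also require that those centred at the ends of the axes do not meet the collectors.

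\step{Step 3: switches and junctions.}
A \emph{box} is a cylinder $\{0\le s\le2\ell,\ |z|\le7\ell\}$ in orthonormal coordinates
$(s,z)$, where $\ell$ is a small multiple of $\varrho$. Near it we use a potential
$-2Rs+P(s,z)$. The profile $P(s,\cdot)$ is independent of $s$, except in one or two
\emph{layers} $s_0\le s\le s_0+r$. In a layer it passes from a profile $P'$ to a profile
$P''\le P'$ as $(1-\chi(s))P'+\chi(s)P''$, with $\chi$ smooth and nondecreasing from $0$
to $1$. Hence $\dot s\ge R$ in the whole box, and $\dot s\le3R$ outside the layers. A
layer is crossed in time at most $r/R$. During that time $z$ changes by $O(r)$, provided
both profiles are $\Lambda$-Lipschitz near the solution.

The \emph{switch} for a vertex $p$ of the $j$-th copy is a box in which $e_p$ is one of
the $z$-directions. Put $x=\la z,e_p\ra$ and $\alpha=a_p+\theta_j$, so that
$|\alpha|\le2R$. The layers start at $s=0$ and $s=\ell$, and the three successive
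profiles are
\[
  \kappa(z)+c_0,\qquad \alpha x+c_1,\qquad
  \kappa(z\mp\ell e_p)+c_2\ \text{ on }\{\pm x\ge r\}.
\]
The last one is completed on $\{|x|<r\}$ by a partition of unity. The differences
$c_0-c_1$ and $c_1-c_2$ are $O(\ell)$, and are chosen so that the profiles decrease. The
switch has the entrance $(0,0)$ and the two exits $(2\ell,\pm\ell e_p)$. We claim:
\begin{enumerate}[(S)]
\item Suppose that a solution enters within distance $r$ of the entrance, and that
$\pm(\la F,e_p\ra-\alpha)\ge\eta/2$ while it is in the box. Then it leaves, after a time
$O(\ell)$, within distance $r$ of the exit with the same sign.
\end{enumerate}
Take the plus sign. Between the layers the solution spends a time in
$[(\ell-r)/(3R),\ell/R]$, with $\dot x\ge\eta/2$ and $|\dot z|\le3R$. So after the second
layer
\[
  x\ge\frac{\eta(\ell-r)}{6R}-O(r)>r,\qquad|z-\ell e_p|\le4\ell+O(r)\le5\ell .
\]
From then on $|z-\ell e_p|$ decreases according to \eqref{eq:confine}. The solution
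cannot return to $x=r$, because there
$\dot x\ge-R+\Lambda(\ell-r)/\sqrt{r^2+25\ell^2}>0$. It reaches $|z-\ell e_p|\le r$ while
$s$ increases by at most $30R\ell/\Lambda<\ell/2$. This proves (S).

A \emph{junction} is a box with several entrances $(0,z_i)$, where $|z_i|\le\ell$, and
the single exit $(2\ell,0)$. It has one layer, starting at $s=0$. The first profile is a
combination, by a partition of unity, of functions $\kappa(z-z_i)+c_i$, and it equals the
$i$-th of them on a neighbourhood of $z_i$ independent of $r$. The second profile is
$\kappa(z)+c$. We need $c_i\ge c+\Lambda\ell$, so that the profiles decrease. By
\eqref{eq:confine}, a solution entering within distance $r$ of an entrance leaves,
after a time $O(\ell)$, within distance $r$ of the exit.

\step{Step 4: valleys and the definition of $W$.}
We modify $G$ inside the balls of radius $\varrho$. Corners are rounded off. Each
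branching vertex is replaced by its switch. Each upstream end of an axis at which leaves
arrive is replaced by a junction. The entrances and exits are joined to the
corresponding radii by disjoint smooth arcs, which are parallel to the $s$-direction
near the box and do not meet it elsewhere. This is possible because $n\ge3$. We make the
choice once and rescale it by $\varrho$, so the new arcs have total length at most $\eps$
per cell when $\varrho$ is small.

Near each resulting smooth arc $\tilde\gamma$ we use the potential
\begin{equation}\label{eq:valley}
  \tilde w(s)+\Lambda\sqrt{r^2+d^2},
\end{equation}
where $d$ is the distance from the arc and $s$ is the arclength of the nearest point. We
take $\tilde w'=-2R$ on the axes and inside the balls of radius $\varrho$. On the other
segments, outside the balls of radius $2\varrho$, we take
$\tilde w'=\la g,\tilde\gamma'\ra-\sigma$. In between, $\tilde w'$ is a smooth convex
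combination of the two values.

Near the entrances and exits, \eqref{eq:valley} has the same form as the potential of
the box. We fix the additive constants by requiring \eqref{eq:valley} to equal $W_0$
along $A_j\cap Q_j$, and by matching along the tree. Then $\tilde w$ differs by $O(\eps)$
from the height at the corresponding point of the track system. At a junction,
$c=O(\eps)$ and $c_i=w(p_i)+O(\eps)$ for leaves $p_i$ of positive height. So
$c_i\ge c+\Lambda\ell$ when $\eps$ is small.

For small $r$ these formulas define a smooth periodic function $W_1$ on a neighbourhood
of the set $Z$ formed by the boxes and by the closed $r$-neighbourhoods of the arcs. Put
\[
  W=\zeta W_1+(1-\zeta)W_0,
\]
where $\zeta$ is a periodic cut-off, equal to $1$ near $Z$ and supported in the domain of
$W_1$, within distance $2\varrho$ of $G$. Property (a) follows by taking $\eps$ and then
$\varrho$ small.

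The gradients of $s$ and $d$ in \eqref{eq:valley} are orthogonal. Therefore the
computation in \eqref{eq:confine} shows that a solution cannot leave the region $d\le r$
sideways. Where $\tilde w'=-2R$ it advances with $\dot s\ge R/2$, since $r$ is small
compared with the radii of curvature. On a straight part it satisfies exactly
$\dot s=\la F,\tilde\gamma'\ra-\tilde w'$.

\step{Step 5: most initial data reach an axis.}
Let $G'$ be the closure of the part of $G$ outside the axes. It has positive distance
$d_0$ from $A_j\cap Q_j$, and we may assume $\varrho<d_0/8$. In $Q_j$ we have $W=W_0$,
except within distance $2\varrho$ of $G'$. In particular $W=W_0$ where $|z|\le d_0/2$.

On $\{|z|\ge d_0/2\}$ the field $F-\D(-2Rs+\kappa)$ coincides with a field on $\R^n$
whose supremum and Lipschitz constant are bounded independently of $F$, $\varrho$ and
$r$. Let $Y_t$ be its flow. The maps $Y_t$, $0\le t\le2b/R$, are uniformly bi-Lipschitz.
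Let $B\subset Q_j'$ be the set of points whose $Y$-trajectory comes within $2\varrho$ of
$G'$ before time $b/R$. Each such trajectory spends a time at least $c\varrho$ within
$3\varrho$ of $G'$. The relevant part of that neighbourhood has volume at most
$C\varrho^{n-1}$. By Fubini's theorem,
\[
  c\varrho\,|B|\le C'\varrho^{n-1},
\]
with constants independent of $F$, $\varrho$ and $r$. Since $n\ge3$, we can choose
$\varrho$ so that $|B|\le\delta b^n/4$ for every $j$. By Step 1, a solution starting in
$Q_j'\setminus B$ enters the $r$-neighbourhood of $A_j$. It then reaches the first
switch of the $j$-th copy, at a time $O(\eps)$.

\step{Step 6: the solution follows a run.}
For each vertex $p$, let $t_p$ be the time at which the motion \eqref{eq:run}, steered
along the path from the root to $p$, arrives at $p$. This time does not depend on the
shift. Call $j$ \emph{undecided} if
\[
  \big|\la F(t_p,\bar z+x_p),e_p\ra-a_p-\theta_j\big|\le\eta
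\]
for some branching vertex $p$. The shifts are $3\eta$ apart, so each vertex accounts for
at most one $j$. Hence at most $\delta N/4$ indices are undecided. We discard the
corresponding cubes and the sets excluded in Steps 1 and 5. In total they have relative
measure less than $\delta$.

Let $\bar u$ be one of the remaining points, in the $j$-th collector, and let $y$ be the
run with shift $\theta_j$. We show by induction over the finitely many segments of $y$
that $u$ visits the corresponding segments of the $j$-th copy, with errors $O(\eps)$ in
time and in position. The first switch is reached as required, by Step 5.

Suppose that $u$ has arrived at the ball of radius $2\varrho$ around a corner or vertex,
with errors $O(\eps)$. For a further time $O(\eps)$ the force on $u$ is then within
$O(\eps)$ of the force on $y$ at that point. By regularity, $|F-g|\le\sigma/2$ for the
incoming and for the outgoing segment. So $u$ advances with speed at least
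$\min(R,\sigma)/2$, also where $\tilde w'$ is interpolated, and it crosses the ball in
time $O(\eps)$. If the ball contains a switch, (S) applies because $j$ is not undecided.
Thus $u$ takes the same edge as $y$.

On the following straight part, the arclength coordinate of $u$ solves
\[
  \dot s=\sigma+\la F(t,\bar z+\gamma(s))-g,\gamma'\ra+O(\eps),
\]
and that of $y$ solves the same equation without the error. By Gronwall's lemma they
differ by $O(\eps)$. Both speeds are at least $\sigma/2$, so the arrival times at the
next corner also differ by $O(\eps)$. This completes the induction and proves (b).

In the situation of (c), the solution passes through the junction at the last leaf. It
then lies within distance $r$ of a translate of the same axis $A_j$. Since $F$ is
constant, the argument of this step applies again, with the same run up to a
translation, and so on indefinitely. Each cycle has displacement $x_p+O(\eps)$ and
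duration $t_*+O(\eps)$. This gives (c).
\end{proof}

\section{The closure theorems}\label{sec:main}

We state the result for general sequences of landscapes first, and then the result for
a fixed periodic profile.

\begin{theorem}[Closure of gradient flows]\label{thm:closure}
Let $n\ge3$ and let $\cS$ be a response law.
\begin{enumerate}[\rm(i)]
\item $\cS$ is realized by a variationally vanishing sequence of landscapes if and only
if it is passive.
\item $\cS$ is realized by a sequence of landscapes converging uniformly to zero if and
only if it is dissipative.
\end{enumerate}
In both cases the periods can be taken to tend to zero. For every force field $F$ and
almost every $\bar u$, the solutions $(u_h)$ are relatively compact in $\CC$, and each
of their limit points solves
\begin{equation}\label{eq:limit}
  u=\bar u+\cS\big(F(\cdot,u)\big).
\end{equation}
\end{theorem}

The proof of necessity will not use periodicity. Nothing is gained, therefore, by
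allowing more general smooth perturbations. Sufficiency follows from the next
quantitative statement.

\begin{lemma}\label{lem:approx}
Let $n\ge3$, let $\cS$ be passive, and let $R\ge1$, $\delta\in(0,1]$. There is a landscape
$W\ge-\delta$, of period at most $\delta$, with the following properties. In each cell,
$|W|\le\delta$ outside a set of relative measure at most $\delta$. For every $F\in\FF_R$,
the solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:approx}
  \big\|u-\bar u-\cS\big(F(\cdot,u)\big)\big\|\le\delta
\end{equation}
for all $\bar u$ outside a subset of relative measure at most $\delta$ of each cell. If
$\cS$ is dissipative, we can have $|W|\le\delta$ everywhere.
\end{lemma}

\begin{proof}
Let $K$ be a large integer, and put $\tau=T/K$ and $\lambda=C_1\sqrt\tau\le1$. The
constant $C_1\ge1$ will be fixed below in terms of $n,R,T$. All other constants depend
only on $n,R,T$.

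\step{The track system.}
Take the binary tree with edges of generations $-m,\dots,2K-1$, and with the labels and
tests \eqref{eq:labels}. Given a branch from the root to a leaf, let $\hat f\in\CC$ be the
piecewise affine function with $\hat f(k\tau)=g_{k-1}$ for $0\le k\le K$, and put
$v=\cS\hat f$. The vertex of generation $k$ on the branch is placed at
\[
  x_k=0\quad(k\le0),\qquad x_k=v(k\tau)\quad(0\le k\le K),\qquad x_k=x_K\quad(k\ge K).
\]
By causality $x_k$ depends only on the labels preceding that vertex, so the positions are
well defined. Set
\[
  \Delta_k=x_{k+1}-x_k,\qquad D_k=\la g_k,\Delta_k\ra-\frac{|\Delta_k|^2}\tau .
\]
Let $\iota=1$ if $\cS$ is dissipative and $\iota=0$ otherwise. Define the speeds by
\[
  \sigma_k=8\sqrt n\,R\quad(k<0),\qquad
  \sigma_k^2=\frac{|\Delta_k|^2}{\tau^2}+\iota\,\frac{(D_k)_+}\tau+\sqrt\tau\quad(k\ge0).
\]
Since $\sigma_k\tau>|\Delta_k|$, we can join $x_k$ to $x_{k+1}$ by a polygonal path of
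length $\sigma_k\tau$.

We have $\|\dot v\|_{L^2}\le\|\hat f\|_{L^2}\le R\sqrt{nT}$, $m\tau\le C\sqrt\tau$ and
$(D_k)_+\le\sqrt n\,R|\Delta_k|$. It follows that, on every branch,
\begin{equation}\label{eq:action}
  \sum_k\sigma_k^2\,\tau\le C ,
\end{equation}
with $C$ independent of $C_1$. In particular every edge has length at most
$C\sqrt\tau$.

\step{The runs.}
Consider any run $y$, for any $F\in\FF_R$, $\bar z$ and $\theta$, and put
$f^*=F(\cdot,y)$. By \eqref{eq:run} each edge takes a time in $[2\tau/3,2\tau]$. Hence
$4T/3\le t_*\le C$. By \eqref{eq:action}, $\int_0^{t_*}|\dot y|^2\le C$. Therefore
\begin{equation}\label{eq:holder}
  |f^*|\le R,\qquad|f^*(t)-f^*(t')|\le C_0|t-t'|^{1/2},
\end{equation}
with $C_0\ge1$ independent of $C_1$ and $\tau$. We now fix $C_1=2C_0\sqrt{2n}$. Then
Lemma~\ref{lem:track} applies, and
\begin{equation}\label{eq:close}
  |f^*-g_k|\le C\sqrt\tau\qquad\text{on the edges of generation }k\ge-1 .
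\end{equation}
For $k<0$ we have $|f^*-g_k|\le2\sqrt n\,R=\sigma_k/4$. For $k\ge0$ we have
$\sigma_k\ge\tau^{1/4}$. Thus all runs are regular when $\tau$ is small.

By \eqref{eq:close}, an edge of generation $k\ge0$ takes the time
$\tau(1+O(\tau^{1/4}))$. The vertex of generation $k$, $0\le k\le K$, is therefore reached
at a time $t_k$ with $|t_k-k\tau|\le C\tau^{1/4}$. Now $y(t_k)=\bar z+v(k\tau)$ and
$|f^*(t_k)-\hat f(k\tau)|\le C\sqrt\tau$. The functions $y$, $v$, $f^*$ are uniformly
$\frac12$-H\"older, and $\hat f$ changes by at most $\lambda$ between consecutive nodes.
We conclude that, on $[0,T]$,
\begin{equation}\label{eq:runclose}
  \|y-\bar z-\cS\hat f\|+\|f^*-\hat f\|\le C\tau^{1/8}.
\end{equation}

\step{The heights.}
The edges of negative generation lower the height by $64nR^2m\tau\le C\sqrt\tau$ in
total. For $k\ge0$, the heights $w_k$ of the vertices of a branch satisfy
\[
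  w_{k+1}-w_k=\la g_k,\Delta_k\ra-\sigma_k^2\tau=D_k-\iota\,(D_k)_+-\tau^{3/2}.
\]
For $k\ge K$ we have $D_k=0$. For $0\le k<K$ we have $|\hat f-g_k|\le\lambda$ on
$I_k=[k\tau,(k+1)\tau]$, so Jensen's inequality gives
\[
  D_k\ge\int_{I_k}\big(\la\hat f,\dot v\ra-|\dot v|^2\big)\,\d t-\lambda\int_{I_k}|\dot v|\,\d t .
\]
If $\iota=0$, we sum over $k$ and use \eqref{eq:passive} to get $w_k\ge-C\sqrt\tau$. If
$\iota=1$, the first integral is nonnegative for each $k$, and we get
$-C\sqrt\tau\le w_k\le0$. On the edge of generation $k$, the height lies between
$w_{k+1}-C\sqrt\tau$ and $w_k+C\sqrt\tau$. Hence $\min w\ge-C\sqrt\tau$, and
$\max w\le C\sqrt\tau$ in the dissipative case.

\step{Conclusion.}
The functions satisfying \eqref{eq:holder} form a compact subset of $\CC$, independent
of $\tau$. Since $\cS$ is continuous, there is $\omega>0$ such that
$\|\cS f-\cS f^*\|\le\delta/4$ whenever $f^*$ is in this set, $f\in\CC$ and
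$\|f-f^*\|\le\omega$. Take $\tau$ so small that the bounds on the heights, and the right
side of \eqref{eq:runclose}, are less than $\min(\omega,\delta/4)$ in absolute value.

Apply Proposition~\ref{prop:landscape} with a tolerance $\delta'$ such that
$(1+\sqrt n)\delta'\le\delta/4$, $R\delta'\le\omega$ and $\delta'\le T/3$. Its part (a) gives the
stated bounds on $W$. For $\bar u$ and $y$ as in part (b), we have $\|u-y\|\le\delta'$,
$|\bar u-\bar z|\le\sqrt n\,\delta'$ and $\|F(\cdot,u)-f^*\|\le\omega$. The left side of
\eqref{eq:approx} is therefore at most
\[
  (1+\sqrt n)\delta'+\|y-\bar z-\cS\hat f\|+\|\cS\hat f-\cS f^*\|
  +\big\|\cS f^*-\cS\big(F(\cdot,u)\big)\big\|\le\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
\step{Sufficiency.}
Let $W_h$ be given by Lemma~\ref{lem:approx} with $R=h$ and $\delta=2^{-h}$. By the
Borel--Cantelli lemma $(W_h)$ vanishes variationally. In the dissipative case it vanishes
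uniformly.

Given a force field $F$, let $F_h$ be its projection onto the ball of radius $h$. Then
$F_h\in\FF_h$ for large $h$. By Borel--Cantelli again, for almost every $\bar u$ the
solution for $F_h$ and $W_h$ satisfies \eqref{eq:approx}, with $\delta=2^{-h}$, for all
large $h$. By \eqref{eq:apriori} these solutions are bounded in $H^1(0,T)$. So the
projection is inactive for large $h$, and they coincide with the solutions $u_h$ for $F$.
Thus $(W_h)$ realizes $\cS$.

The bound \eqref{eq:apriori} also gives relative compactness, for any variationally
vanishing sequence. Equation \eqref{eq:limit} then follows from the continuity of $\cS$.

\step{Necessity.}
Let $F(t,u)=f(t)$ with $f$ Lipschitz. Choose $\bar u$ such that $W_h(\bar u)\to0$ and
$u_h\to\bar u+\cS f$. By \eqref{eq:apriori} the convergence also holds weakly in $H^1$.
Passing to the limit in \eqref{eq:identity} with $s=0$ gives \eqref{eq:passive}. If
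$W_h\to0$ uniformly, we obtain the same inequality on every interval $[s,t]$, and hence
almost everywhere.

Finally, approximate a general $f\in\CC$ uniformly by Lipschitz functions. The bound
$\|\dot v\|_{L^2}\le\|f\|_{L^2}$, the continuity of $\cS$ and weak lower semicontinuity
extend these inequalities to $f$.
\end{proof}

We turn to the classical scaling. For a landscape $W$ of period $1$ and a constant force
$\xi$, the solutions for the perturbation $\eps W(u/\eps)$ are $\eps y(t/\eps)$, where
\begin{equation}\label{eq:cell}
  \dot y=\xi-\D W(y).
\end{equation}
The effective velocity is therefore determined by the behaviour of $y(t)/t$ as
$t\to\infty$.

\begin{theorem}[Closure of the effective velocities]\label{thm:cell}
Let $n\ge3$ and let $V:\R^n\to\R^n$ be continuous. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every $\xi\in\R^n$,
\begin{equation}\label{eq:admissible}
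  |V(\xi)|^2\le\la\xi,V(\xi)\ra .
\end{equation}
\item For all $R\ge1$ and $\delta\in(0,1)$ there is a landscape $W$ of period $1$ such
that, for every $|\xi|\le R$, the solution of \eqref{eq:cell} satisfies
\[
  \limsup_{t\to\infty}\Big|\frac{y(t)}t-V(\xi)\Big|\le\delta
\]
for all $y(0)\in[0,1)^n$ outside a set of measure at most $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any bounded $W$, identity \eqref{eq:identity} gives
\[
  \frac{|y(t)-y(0)|^2}t\le\int_0^t|\dot y|^2\le\la\xi,y(t)-y(0)\ra+2\sup|W| .
\]
So $y(t)/t$ is bounded as $t\to\infty$, and its limit points $v$ satisfy
$|v|^2\le\la\xi,v\ra$. This proves that (b) implies (a). It also shows that, under (a),
the estimate in (b) holds for every $W$ when $|\xi|\le\delta/2$.

Assume (a) and consider $\delta/2\le|\xi|\le R$. Inequality \eqref{eq:admissible} says
that $V(\xi)$ lies in the ball of centre $\xi/2$ and radius $|\xi|/2$. For
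$\mu=\delta/(2R)$, the map $V_\mu(\xi)=(1-\mu)V(\xi)+\mu\xi/2$ therefore satisfies
$|V_\mu(\xi)-V(\xi)|\le\delta/4$. By concavity,
\[
  \la g,V_\mu(g)\ra-|V_\mu(g)|^2\ge\frac\mu4|g|^2\ge2c\qquad\text{for }|g|\ge\delta/4,
\]
where $c=\mu\delta^2/128$.

Take the binary tree with edges of generations $-m,\dots,0$, and with the labels and tests
\eqref{eq:labels}. The edges of negative generation are closed paths at the origin, with
speed $8\sqrt n\,R$ and length $8\sqrt n\,R\tau$. An edge of generation $0$ with label $g$
joins $0$ to $V_\mu(g)$, and its speed and its length both equal
$(|V_\mu(g)|^2+c)^{1/2}$. We choose $\lambda$ small, and then $\tau$ so small that
$64nR^2m\tau<c$ and $m\tau\le\lambda$.

By Lemma~\ref{lem:track}, every run with the force $\xi$ ends with a label $g$ such that
$|g-\xi|\le3\sqrt n\,\lambda$. So the run is regular, $|g|\ge\delta/4$, and its duration is
$t_*=1+O(\lambda/\sqrt c)$. Its leaf $p$ has height at least $c-64nR^2m\tau>0$. For small
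$\lambda$, uniform continuity of $V_\mu$ on bounded sets gives
$|x_p/t_*-V(\xi)|\le\delta/2$.

Now apply Proposition~\ref{prop:landscape}(c) with tolerance $\delta/2$. The resulting
landscape $W$ has some period $\eps$. Replacing it by $\eps^{-1}W(\eps\,\cdot)$ makes the
period equal to $1$ and does not change the asymptotic velocities.
\end{proof}

\subsection*{Examples}
Below, $\cE$ is any energy with $\D\cE$ Lipschitz on $[0,T]\times\R^n$. Unless stated
otherwise, $n\ge3$.

\subsection*{Kinetic relations with no dissipation potential.}
If $V$ is continuous and satisfies \eqref{eq:admissible}, then
$(\cS f)(t)=\int_0^tV(f)$ is a dissipative law. So the equation
$\dot u=V(-\D\cE(t,u))$ arises from \eqref{eq:flow} with $W_h\to0$ uniformly. Two
admissible choices are
\[
  V(\xi)=\frac\xi{1+|\xi|^2},\qquad V(\xi)=\frac12(\xi+J\xi),
\]
where $J\ne0$ is skew-symmetric with $|J|\le1$. The first map is not monotone. The second
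has a nonsymmetric mobility, so it violates Onsager's reciprocity. Neither is the
derivative of a convex dual dissipation potential. By Theorem~\ref{thm:cell}, both are
approximated by effective velocities of fixed periodic profiles. Thus the existence of an
effective dissipation potential independent of $\cE$, known for $n=1$, does not extend to
$n\ge3$.

\subsection*{Inertia.}
For a mass $\mathsf m>0$, let $v=\cS f$ solve $\mathsf m\ddot v+\dot v=f$ with
$v(0)=\dot v(0)=0$. The integral in \eqref{eq:passive} equals
$\frac{\mathsf m}2|\dot v(t)|^2$, so $\cS$ is passive. By Theorem~\ref{thm:closure}(i)
there is one variationally vanishing sequence $(W_h)$ for which the solutions of
\eqref{eq:flow} converge uniformly, for every $\cE$ and almost every $\bar u$, to the
solution of
\[
  \mathsf m\ddot u+\dot u+\D\cE(t,u)=0,\qquad u(0)=\bar u,\quad\dot u(0)=0 .
\]
The construction stores the kinetic energy as the height of the valley floor. This law is
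not dissipative, so it cannot be obtained with $W_h\to0$ uniformly.

\subsection*{Rate-independent friction and BV solutions.}
Let $\Psi:\R^n\to[0,\infty)$ be convex, positively $1$-homogeneous and positive away from
the origin.

\begin{corollary}\label{cor:BV}
Let $n\ge3$ and $\nu_h\downarrow0$. There are landscapes $W_h\to0$ uniformly, depending
only on $\Psi$, $T$ and $(\nu_h)$, with the following property. For every $\cE$ and almost
every $\bar u$, the solutions starting from $\bar u$ of
\[
  \nu_h\dot u_h+\D\cE(t,u_h)+\D W_h(u_h)=0,\qquad
  \nu_h\dot{\tilde u}_h+\partial\Psi(\dot{\tilde u}_h)+\D\cE(t,\tilde u_h)\ni0
\]
satisfy $\|u_h-\tilde u_h\|\to0$.
\end{corollary}

\begin{proof}
We may assume $\nu_h\le1$. The resolvent $V_h=(I+\nu_h^{-1}\partial\Psi)^{-1}$ is
$1$-Lipschitz and satisfies \eqref{eq:admissible}. The second equation reads
$\dot{\tilde u}_h=V_h(-\D\cE(t,\tilde u_h)/\nu_h)$. Let $\hat W_h$ be given by
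Lemma~\ref{lem:approx} for the law associated with $V_h$, with $R_h=e^{h/\nu_h}$ and
$\delta_h=2^{-h}e^{-h/\nu_h}$. Put $W_h=\nu_h\hat W_h$.

Let $F_h$ be the projection of $-\D\cE/\nu_h$ onto the ball of radius $R_h$. By Gronwall's
lemma $\|\tilde u_h\|\le Ce^{C/\nu_h}$. So for large $h$ we have $F_h\in\FF_{R_h}$, and the
projection is inactive within unit distance of $\tilde u_h$. Let $u_h$ solve
\eqref{eq:ode} for $F_h$ and $\hat W_h$, and let $L$ be the Lipschitz constant of
$\D\cE$. For almost every $\bar u$ and all large $h$, \eqref{eq:approx} gives
\[
  |u_h(t)-\tilde u_h(t)|\le\delta_h+\frac L{\nu_h}\int_0^t|u_h-\tilde u_h| .
\]
Hence $\|u_h-\tilde u_h\|\le\delta_he^{LT/\nu_h}\to0$. The projection is then inactive along
$u_h$, which therefore solves the first equation.
\end{proof}

Suppose in addition that $\cE\in\mathrm C^1$, $\cE\ge0$ and
$|\partial_t\cE|\le C(1+\cE)$. By the vanishing-viscosity theorem of \cite{MRS12b}, every
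subsequence of $(\tilde u_h)$ has a further subsequence converging pointwise to a BV
solution of
\[
  \partial\Psi(\dot u)+\D\cE(t,u)\ni0 .
\]
The same is then true of the Euclidean gradient flows $(u_h)$. Every convex friction law,
including its behaviour at jumps for nonconvex $\cE$, thus emerges from purely viscous
motion.

\subsection*{Low dimensions.}
Both parts of Theorem~\ref{thm:closure} fail for $n\le2$. For $n=2$, let $J$ be the
rotation by a right angle and consider the dissipative law
\[
  \dot v=\tfrac12\big(f+\omega Jf\big),\qquad\omega=\tanh\la f(0),e_1\ra .
\]
Take two Lipschitz forces with different values of $\omega$, both equal to $e_1$ on
$[T/2,T]$. On this interval they produce straight motions in different directions. For an
open set of pairs of initial points, the two segments cross transversally at interior
points.

If a sequence of landscapes realized the law, then for some such pair and large $h$ the
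two approximating curves would also intersect near the crossing point. But on $[T/2,T]$
they solve the same autonomous equation $\dot u=e_1-\D W_h(u)$. So they coincide after the
intersection, up to a time shift. In the limit the two segments would overlap, which is
false.

For $n=1$, use $\dot v=\frac14(2+\omega)f$. The faster motion can overtake the slower one,
whereas solutions of a scalar equation remain ordered.

\subsection*{Exceptional initial data.}
The convergence in Theorem~\ref{thm:closure} cannot in general be uniform in the data.
Let $V$ be continuous, with $V(\xi)\ne0$ for $\xi\ne0$. Suppose that the solutions converge
to $\bar u+tV(\xi)$ uniformly in $\bar u\in\R^n$ and locally uniformly in the constant force
$\xi$. Every point $\bar u$ is an equilibrium for the force $\D W_h(\bar u)$. So, for each
$\rho>0$ and all large $h$, the function $|\D W_h|$ omits the value $\rho$. Since it
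vanishes somewhere, it is less than $\rho$ everywhere. Thus $\D W_h\to0$ uniformly, and
$V(\xi)=\xi$.

\end{document}
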